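\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{abstract}
An action of a finite group on a curve in positive characteristic need not
lift to characteristic zero. We show that its skew group algebra lifts
nonetheless whenever each inertia group is cyclic or has at most one positive
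ramification jump. This includes every group of automorphisms of an ordinary
curve of genus at least two, and it includes actions that violate the Hurwitz
bound. For cyclic inertia groups, and for $p$-groups with one jump, we show
more: already in characteristic $p$, the skew group algebra deforms to a
hereditary order. The wild point breaks into tame orbifold points whose orders
are those of the upper ramification groups. No deformation of the action can do
this. The proofs identify the algebra of an action having one jump with a ring
of divided power differential operators, and treat cyclic groups by means of
maximal orders over an imperfect field.
\end{abstract}

\title[Lifting skew group algebras]
{Lifting skew group algebras of\\ wildly ramified actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-Numbers: 16S35, 16S80, 14H37, 16H10}
\maketitle

\section{Introduction}

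When the characteristic divides the order of a finite group $G$, the skew group
algebra $S\# G$ has deformations of a kind invisible in characteristic zero.
Shepler and Witherspoon~\cite{SW1} found them, for $S$ a polynomial ring, by
deforming the relation $gv={}^gv\,g$ in the manner of Lusztig's graded affine
Hecke algebra~\cite{Lusztig89}. Later work has supplied criteria for flatness
and classifications for particular groups (see~\cite{KS,SW2,SW3}). In this
article we put deformations of the skew group relation to geometric use. We show
that they remove two of the basic pathologies of modular actions: the failure to
lift to characteristic zero, and wild ramification itself.

These pathologies are best understood on curves, where the lifting problem
reduces to actions on a power series ring $k[[t]]$. Actions of cyclic groups
lift. This was conjectured by Oort and proved by Obus and Wewers~\cite{OW} and
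Pop~\cite{Pop}. Many other actions do not. The automorphism group of a curve may
exceed the Hurwitz bound~\cite{Roquette}, and there are local obstructions
already for $(\ZZ/p)^2$ (see Bertin~\cite{Bertin}, Green and Matignon~\cite{GM},
and Chinburg, Guralnick, and Harbater~\cite{CGH}). A lift of the action gives a
lift of the skew group algebra, and hence of the category of equivariant sheaves.
We ask whether the algebra can lift when the action cannot. We know of no earlier
work on this question.

We prove that the algebra lifts for every action on $k[[t]]$ with a single
positive ramification jump, with no condition on the jump or on the tame part of
the group. The lift is explicit and is defined over a cyclotomic extension of the
Witt ring. Consequently the skew group algebra lifts for every group of
automorphisms of an ordinary curve of genus at least two, and for every group of
order not divisible by $p^2$ acting faithfully on a curve. We also prove that if
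$G$ is cyclic, or is a $p$-group with one jump, then $k[[t]]\# G$ deforms to a
hereditary order, both in characteristic $p$ and in characteristic zero. The
deformed order has one orbifold point of order $|G^a|$ for each integer
$a\geq 0$ at which the upper ramification group $G^a$ is nontrivial. In
characteristic $p$ there is no commutative counterpart to this statement, even
for $G=\ZZ/p$, since an automorphism of order $p$ retains a fixed point under
deformation. We do not settle the lifting question for noncyclic groups with
several jumps.

In Section~\ref{sec:orders} we define the deformations in question and show that
hereditary deformations can be transferred from characteristic $p$ to
characteristic zero. In Section~\ref{sec:operators} we prove
Theorem~\ref{thm:iso}, which identifies the skew group algebra of an action with
one jump with a ring of differential operators. It has a precursor in Ree's
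description of the Zassenhaus Lie algebras by divided powers~\cite{Ree}, and
Galois scaffolds~\cite{BCE} rest on a related analogy between automorphisms and
derivations. In Section~\ref{sec:onejump} we deform these rings. The lift in
Theorem~\ref{thm:lift} replaces divided powers by quantum divided powers at a
root of unity, as Lusztig did for enveloping algebras~\cite{Lusztig90}. Cyclic
groups are treated in Theorem~\ref{thm:cyclic}, by a comparison of discriminants
modeled on the criterion for good reduction used in~\cite{GM}.
Section~\ref{sec:curves} gives the consequences for curves.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W$
is its ring of Witt vectors. Group actions are faithful and $k$-linear. Our
reference for ramification groups is Serre~\cite{Serre}, and for orders it is
Reiner~\cite{Reiner}.

\section{Skew group algebras as orders}\label{sec:orders}

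Let $G$ be a group of order $n$ acting on $S=k[[t]]$, and let $L=k((t))$. The
ring of invariants $R=S^G$ is a power series ring $k[[z]]$. We choose the
generator $z$ as convenient. For $g$ in $G$, let $i_G(g)$ be the order of
vanishing of ${}^gt-t$. The lower ramification groups are
$G_i=\{g: i_G(g)\geq i+1\}$, and the upper ones are denoted $G^a$. The exponent
of the different is
$$
d=\sum_{g\neq 1}i_G(g).
$$

The skew group algebra $S\# G$ acts faithfully on $S$, so it is an $R$-order in
the matrix algebra $\End_R(S)$. The latter is a free left $S$-module, with
coordinates given by the values of an endomorphism on $1,t,\ldots,t^{n-1}$. The
Vandermonde determinant $\det({}^gt^j)$ therefore gives
\begin{equation}\label{colength}
\dim_k \End_R(S)/(S\# G)=nd/2 .
\end{equation}
Equivalently, the discriminant of the reduced trace form on $S\# G$ vanishes to
order $nd$.

Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$ and
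residue field $k$. Let $\cE$ be a free $\cO[[z]]$-module with an isomorphism of
$R$-modules $\cE/\pi\cE\cong S$. A {\bf deformation} of $S\# G$ over $\cO$ is an
$\cO[[z]]$-subalgebra $\cH$ of $\End(\cE)$ such that $\End(\cE)/\cH$ is a free
$\cO$-module of finite rank and $\cH$ has image $S\# G$ in $\End_R(S)$. Then
$\cH$ is free over $\cO[[z]]$ and
$$
\cH/\pi\cH\cong S\# G .
$$
A deformation is a {\bf lift} if $\cO$ has characteristic zero.

\begin{lemma}\label{lem:basis}
Let $\cH$ be a subalgebra of $\End(\cE)$ spanned over $\cO[[z]]$ by $n^2$
elements that reduce to an $R$-basis of $S\# G$. Then $\cH$ is a deformation of
$S\# G$.
\end{lemma}

\begin{proof}
The map $\cH/\pi\cH\rightarrow\End_R(S)$ is injective, so $\End(\cE)/\cH$ has no
$\pi$-torsion. This quotient is $\pi$-adically complete and is finite dimensional
modulo $\pi$, so it is finitely generated over $\cO$.
\end{proof}

\begin{example}\label{ex:lusztig}
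Let $G$ be cyclic with generator $\sigma$, and let
$\partial=({}^\sigma t-t)^{-1}(\sigma-1)$ be the Demazure operator on $S$. The
operator $g=\sigma+\ep\,\partial$ on $k[[\ep,t]]$ satisfies Lusztig's relation
$$
gt-{}^\sigma t\,g=\ep .
$$
By this relation and the Cayley-Hamilton theorem, $\sum_{j<n}k[[\ep,t]]\,g^j$ is
an algebra. It is a deformation of $S\# G$ over $k[[\ep]]$, of the same type as
the first example in~\cite{SW1}.
\end{example}

We call a deformation {\bf tame} if there are distinct elements
$c_1,\ldots,c_N$ of $\pi\cO$, and a flag of subspaces in each fiber
$\cE[1/\pi]/(z-c_i)$, such that $\cH[1/\pi]$ consists of all endomorphisms of
$\cE[1/\pi]$ that preserve these flags. The generic fiber $\cH[1/\pi]$ is then a
hereditary order, whereas $S\# G$ has infinite global dimension if $p$ divides
$n$. A flag has {\bf index} $\ell$ if it has $\ell$ successive quotients, all of
dimension $n/\ell$. Its stabilizer has codimension
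\begin{equation}\label{flagcodim}
\tfrac12\, n^2\,(1-1/\ell)
\end{equation}
in the matrix algebra. Under the dictionary between hereditary orders and
orbifold curves~\cite{CI}, a flag of index $\ell$ is an orbifold point with
stabilizer $\mu_\ell$.

The next proposition lets us construct tame deformations in characteristic $p$
only, and over any residue field we like.

\begin{prop}\label{prop:transfer}
Let $\cO$ be a complete discrete valuation ring containing $k$, with residue
field $k'$. Suppose that $k'[[t]]\# G$ has a tame deformation over $\cO$. Then
$S\# G$ has a tame deformation over $k[[\ep]]$ and a tame lift over a finite
extension of $W$, with the same number and types of flags.
\end{prop}

\begin{proof}
Fix an $R$-basis of $S$, and let $N$ be the number of flags. Let $\mathcal X$ be
the $W$-scheme whose points over a ring $A$ are the pairs $(Q,B)$, where $Q$ is a
monic polynomial of degree $N$ in $A[z]$ and $B$ is an $A[z]$-subalgebra of
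$M_n(A[z]/Q)$ with quotient locally free of rank $nd/2$ over $A$. It is closed in
a Grassmann bundle over affine space. Let $\mathcal Y$ be the $W$-scheme
parametrizing $N$ distinct points $c_i$ of the affine line together with $N$
flags of the given types. It is smooth over $W$. Taking $Q=\prod(z-c_i)$ and
taking for $B$ the stabilizer of the flags defines a morphism
$f:\mathcal Y\rightarrow\mathcal X$.

Let $\cH$ be the given deformation. The polynomial $\prod(z-c_i)$ annihilates
$\End(\cE)/\cH$, since it does so after $\pi$ is inverted. Lifting our basis to
$\cE$, we obtain an $\cO$-point of $\mathcal X$. Its generic point lies in
$f(\mathcal Y_k)$, and its closed point lies over the $k$-point $x$ given by
$z^N$ and the image of $S\# G$. So $x$ is in the closure of $f(\mathcal Y_k)$.
Since $\mathcal Y$ is flat over $W$, the point $x$ is also in the closure of
$f(\mathcal Y[1/p])$.

Both images are constructible. Hence, for each of them, there is a
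one-dimensional integral subscheme through $x$ whose generic point lies in that
image. Normalize it, complete at a point over $x$, and make a finite extension so
that the generic point lifts to $\mathcal Y$. We obtain a point $(Q,B)$ of
$\mathcal X$ reducing to $x$, over a ring $\cO'$ that is isomorphic to $k[[\ep]]$
in the first case and finite over $W$ in the second. As $Q$ reduces to $z^N$, we
have $\cO'[z]/Q=\cO'[[z]]/Q$. The preimage of $B$ in $M_n(\cO'[[z]])$ is the
required deformation.
\end{proof}

\section{One jump and differential operators}\label{sec:operators}

We say that the action has {\bf one jump}, at $m\geq 1$, if
$$
G_1=\cdots=G_m\neq G_{m+1}=1 .
$$
Assume this in the present section and the next. Then $P=G_1$ is elementary
abelian, say of order $q=p^r$, and $G=P\rtimes T$ with $T$ cyclic of order $e$
prime to $p$. We have $n=qe$ and
\begin{equation}\label{different}
d=n-1+m(q-1).
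\end{equation}
Write $K=L^P=k((s))$ and $A=k[[s]]$, with $s$ an eigenvector for $T$, and take
$z=s^e$.

Let $\partial^{(j)}$ be the divided power derivative on $k[[x]]$, defined by
$\partial^{(j)}x^i=\binom ij x^{i-j}$. The operators $\partial^{(j)}$ with $j<q$
form a basis of $\End_{k[[x^q]]}(k[[x]])$ as a left $k[[x]]$-module. Set
$$
\cD_{q,m}=\bigoplus_{j=0}^{q-1}k[[x]]\,x^{(m+1)j}\,\partial^{(j)} .
$$
This is an algebra by the Leibniz rule. It is normalized by the group $\mu_e$ of
$e$-th roots of unity, acting by scaling $x$.

\begin{thm}\label{thm:iso}
Suppose the action of $G$ on $S$ has one jump, at $m$. Let $z$ act on $k[[x]]$ as
$x^n$. Then there is an isomorphism of $R$-modules $S\rightarrow k[[x]]$ that
carries $S\# G$ onto $\cD_{q,m}\#\mu_e$.
\end{thm}

The isomorphism does not carry the subring $S$ to $k[[x]]$: one is separable over
$R$ and the other is not. We prepare the proof by choosing generators for $L$
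over $K$.

Every subextension of $L/K$ of degree $p$ has jump $m$. By Artin-Schreier theory,
$m$ is prime to $p$, such a subextension is generated by a root of
$\eta^p-\eta=f$ for some $f$ with a pole of order $m$, and no $f$ with a smaller
pole will do. Thus the $T$-equivariant map
$$
\{\eta\in L:\eta^p-\eta\in s^{-m}A\}\longrightarrow\Hom(P,\FF_p),\qquad
\eta\mapsto(g\mapsto{}^g\eta-\eta),
$$
is onto. It has a $T$-equivariant $\FF_p$-linear section by Maschke's theorem.
Let $\eta_1,\ldots,\eta_r$ be a basis of the image of this section, and write
$$
\eta_i^p-\eta_i=f_i=a_is^{-m}+\cdots .
$$
Each nontrivial $\FF_p$-linear combination of the $f_i$ has a pole of order
exactly $m$, so $a_1,\ldots,a_r$ are linearly independent over $\FF_p$.

Let $Y$ be the $k$-span of the $\eta_i$, and let $y_1,\ldots,y_r$ be a basis of
$Y$ consisting of eigenvectors for $T$. For $y$ in $Y$ and $g$ in $P$ we have
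\begin{equation}\label{Y}
y^p\in Y+s^{-m}A,\qquad {}^gy-y\in k,\qquad s^my\in tS .
\end{equation}
From now on $\alpha$ ranges over $\{0,\ldots,p-1\}^r$, and
$|\alpha|=\sum\alpha_i$. The $q$ monomials $y^\alpha$ span $L$ over $K$
by~(\ref{Y}), so they form a basis. Define a $k$-linear map
$\phi:Y\rightarrow K$ by
$$
\phi(\eta_i)=f_i+f_i^p+\cdots+f_i^{q/p}.
$$
Then $\eta_i+\phi(\eta_i)=\eta_i^q$, so $y+\phi(y)$ lies in the field $L^q$ of
$q$-th powers for all $y$ in $Y$. Write $\phi_i=\phi(y_i)$.

Let $K[\xi]$ denote the truncated polynomial ring with $\xi^q=0$. Taylor
expansion at $s+s^{m+1}\xi$ is a homomorphism of $K^q$-algebras
$$
\tau:K\rightarrow K[\xi],\qquad
\tau(c)=\sum_{j=0}^{q-1}s^{(m+1)j}\,\partial^{(j)}(c)\,\xi^j ,
$$
where the derivatives are taken with respect to $s$. Thus
$\tau(s^i)=s^i(1+s^m\xi)^i$. Put $\delta_i=\tau(\phi_i)-\phi_i$.

\begin{lemma}\label{lem:taylor}
${}_{}$
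\begin{enumerate}
\item The monomials $\delta^\alpha$ form an $A$-basis of $A[\xi]$.
\item For nonzero $c$ in $K$, the element $\tau(c)/c$ lies in
$\bigoplus_\alpha A\,s^{m|\alpha|}\delta^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\tau(s^i)$ shows that
\begin{equation}\label{increment}
\tau(f_i)-f_i\in\sum_{j\geq1}A\,s^{m(j-1)}\xi^j
\qquad\text{and}\qquad
\tau(f_i)-f_i\equiv-ma_i\xi\pmod s .
\end{equation}
So $(\tau-1)\phi(\eta_i)$ lies in $A[\xi]$ and reduces to
$-m\sum_{b<r}(a_i\xi)^{p^b}$. The Moore determinant $\det(a_i^{p^b})$ is nonzero.
Therefore the $\delta_i$ reduce to a basis of the span of
$\xi,\xi^p,\ldots,\xi^{q/p}$. This span generates the algebra $k[\xi]$ and is
closed under $p$-th powers, so the reductions of the $q$ monomials
$\delta^\alpha$ span $k[\xi]$. This proves (1).

Let $\|j\|$ be the sum of the digits of $j$ in base $p$, and let
$$
B=\bigoplus_{j<q}A\,s^{m\|j\|}\xi^j .
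$$
This is a subring of $A[\xi]$, since $\|i+j\|\leq\|i\|+\|j\|$. Since
$\|jp^b\|\leq j$, it contains $s^m(\tau(f_i)-f_i)^{p^b}$ for every $b$,
by~(\ref{increment}). Hence it contains each $s^m\delta_i$, and so it contains
the lattice in (2). The two lattices have colengths $m\sum_j\|j\|$ and
$m\sum_\alpha|\alpha|$ in $A[\xi]$. These numbers are equal, so the lattices
coincide. Finally, $\tau(c)/c$ lies in $\sum_jA\,s^{mj}\xi^j$, which is contained
in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Identify $k((x))$ with $K^{1/q}$ by setting $x^q=s$. Raising to the $q$-th power
gives equivariant ring isomorphisms $L\rightarrow L^q$ and
$k((x))\rightarrow K$. It therefore suffices to find a $T$-equivariant
$K^q$-linear bijection
$$
\Phi:L^q\rightarrow K
$$
that takes $S^q$ to $A$ and carries $S^q\# P$ onto $\cD_{q,m}$, now written in
the variable $s$.

Define a $K$-linear map
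$$
\Theta:L\rightarrow K[\xi],\qquad\Theta(y^\alpha)=\delta^\alpha .
$$
By Lemma~\ref{lem:taylor}(1), it is bijective and takes the lattice
$M=\bigoplus_\alpha Ay^\alpha$ to $A[\xi]$. For $h$ in $L^q$, let $\Phi(h)$ be
the constant term of $\Theta(h)$. Since each $\delta_i$ is divisible by $\xi$,
this is also the coefficient of $1$ when $h$ is expanded in the basis $y^\alpha$.
That basis consists of eigenvectors for $T$, so $\Phi$ is $T$-equivariant.

The monomials $(y+\phi)^\alpha$ lie in $L^q$ and are linearly independent over
$K$, so they form a basis of $L^q$ over $K^q$. Expanding $(y+\phi)^\alpha$
involves only exponents less than $p$, and hence
$$
\Theta\big((y+\phi)^\alpha\big)=(\delta+\phi)^\alpha=\tau(\phi^\alpha).
$$
By $K^q$-linearity,
\begin{equation}\label{key}
\Theta(h)=\tau(\Phi(h))\quad\text{for all $h$ in $L^q$.}
\end{equation}
In particular $\Phi$ is injective, and it is bijective by dimension. Let $h$ be
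nonzero in $L^q$ and let $c=\Phi(h)$. By~(\ref{key}) and
Lemma~\ref{lem:taylor}(2),
\begin{equation}\label{expansion}
h=c\,\Big(1+\sum_{\alpha\neq0}c_\alpha\,(s^my)^\alpha\Big)
\quad\text{for some $c_\alpha$ in $A$.}
\end{equation}
By~(\ref{Y}), the second factor is a unit of $S$. So $h$ and $\Phi(h)$ have the
same valuation, and $\Phi(S^q)=A$.

We claim that $M$ is stable under $S^q\# P$. It is stable under $P$
by~(\ref{Y}). In view of~(\ref{expansion}), it remains to show that
$s^my_iy^\alpha$ lies in $M$ for all $i$ and $\alpha$. This is clear if
$\alpha_i<p-1$. Otherwise $y_iy^\alpha=y_i^py^\beta$ with $|\beta|<|\alpha|$.
Then $s^my_iy^\alpha$ lies in $(A+s^mY)\,y^\beta$ by~(\ref{Y}), and the claim
follows by induction on $|\alpha|$.

Let $\lambda$ be in $S^q\# P$. It acts $K$-linearly on $L$ and preserves both
$L^q$ and $M$. So $\Theta\lambda\Theta^{-1}$ is a $K$-linear operator on $K[\xi]$
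preserving $A[\xi]$. Let $b_j$ in $A$ be the constant term of its value on
$\xi^j$. For $c$ in $K$, equation~(\ref{key}) shows that
$\Phi\lambda\Phi^{-1}(c)$ is the constant term of
$\Theta\lambda\Theta^{-1}(\tau(c))$. That is,
$$
\Phi\lambda\Phi^{-1}=\sum_{j=0}^{q-1}b_j\,s^{(m+1)j}\,\partial^{(j)} .
$$
Thus $\Phi$ carries $S^q\# P$ into $\cD_{q,m}$. The colength of $\cD_{q,m}$ in
$\End_{A^q}(A)$ is $(m+1)q(q-1)/2$. By~(\ref{colength}) applied to $P$, the image
of $S^q\# P$ has the same colength, so the two are equal.
\end{proof}

\section{Deformations of actions with one jump}\label{sec:onejump}

The ring $\cD_{q,m}$ no longer remembers the group $P$, and it is easy to deform.
We first lift it.

\begin{thm}\label{thm:lift}
Suppose the action of $G$ on $S$ has one jump. Let $\zeta$ be a primitive root of
unity of order $q=|G_1|$. Then $S\# G$ lifts to $W[\zeta]$.
\end{thm}

\begin{proof}
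Let $\cO=W[\zeta]$ and $\cE=\cO[[x]]$, with $z=x^n$. Write
$[i]=(\zeta^i-1)/(\zeta-1)$, and define an operator on $\cE$ by
$\partial_\zeta x^i=[i]\,x^{i-1}$. It commutes with $x^q$ and satisfies
$\partial_\zeta^q=0$. For $j<q$, set
$\partial_\zeta^{(j)}=\partial_\zeta^j/([1]\cdots[j])$. Then
$$
\partial_\zeta^{(j)}x^i=\binom ij_{\!\zeta}\,x^{i-j},
$$
with a Gaussian binomial coefficient. So $\partial_\zeta^{(j)}$ preserves $\cE$,
and it reduces to $\partial^{(j)}$ because $\zeta$ reduces to $1$. Let
$\mu_e\subset\cO^\times$ act by scaling $x$, and put
$$
\cH=\sum_{\gamma\in\mu_e}\ \sum_{j=0}^{q-1}\
\cO[[x]]\,x^{(m+1)j}\,\partial_\zeta^{(j)}\,\gamma .
$$

The product $\partial_\zeta^{(i)}\partial_\zeta^{(j)}$ is an $\cO$-multiple of
$\partial_\zeta^{(i+j)}$ if $i+j<q$, and is zero otherwise. The Pascal identity
gives
$\partial_\zeta^{(j)}x=\zeta^jx\,\partial_\zeta^{(j)}+\partial_\zeta^{(j-1)}$.
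Hence, for $a\geq0$,
$$
x^{(m+1)i}\partial_\zeta^{(i)}\cdot x^{a+(m+1)j}\partial_\zeta^{(j)}
\ \in\ \sum_{l}\cO\,x^{a+(m+1)(i+j)-l}\,\partial_\zeta^{(i+j-l)},
$$
where $0\leq l\leq i$ and $i+j-l<q$. Each term lies in $\cH$. All of these
operators are eigenvectors for $\mu_e$, so $\cH$ is an algebra. It is a lift of
$S\# G$ by Theorem~\ref{thm:iso} and Lemma~\ref{lem:basis}.
\end{proof}

To obtain a tame deformation, we instead move apart the zeros of $x^{m+1}$.

\begin{thm}\label{thm:tame}
Suppose the action of $G$ on $S$ has one jump, at $m$, and that $e=[G:G_1]$
divides $m$ or $m+1$. Then $S\# G$ has a tame deformation over $k[[\ep]]$ and a
tame lift over a finite extension of $W$. If $G$ is a $p$-group, each may be
taken to have $m+1$ flags of index $|G|$.
\end{thm}

\begin{proof}
Let $\cO=k[[\ep]]$ and $\cE=\cO[[x]]$, with $z=x^n$. Write $m+1=he+\nu$ with
$\nu$ equal to $0$ or $1$. Choose distinct nonzero $b_1,\ldots,b_h$ in $k$, and
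set
$$
Q=x^\nu\prod_{i=1}^h(x^e-b_i\ep),\qquad
\cH=\sum_{\gamma\in\mu_e}\ \sum_{j=0}^{q-1}\ \cO[[x]]\,Q^j\,\partial^{(j)}\,\gamma .
$$
For any $f$ in $\cE$ and $l\leq j$, the operator $\partial^{(l)}$ takes $f^j\cE$
into $f^{j-l}\cE$. Also $Q$ is an eigenvector for $\mu_e$. So $\cH$ is an algebra
by the Leibniz rule, and it is a deformation of $S\# G$ by Theorem~\ref{thm:iso}
and Lemma~\ref{lem:basis}.

By the same property of $\partial^{(l)}$, the algebra $\cH$ preserves all powers
of the ideal $(x^e-b_i\ep)$. Since $(x^e-b_i\ep)^q=z-(b_i\ep)^q$, these powers
define a flag of index $q$ in the fiber at $z=(b_i\ep)^q$. In the fiber at $z=0$,
the algebra $\cH$ preserves the flag of index $n$ defined by the powers of $x$ if
$\nu=1$, and the flag of index $e$ defined by the powers of $x^q$ if $\nu=0$.
By~(\ref{different}),
$$
\frac me\Big(1-\frac1q\Big)+\Big(1-\frac1n\Big)\ =\ \frac dn\ =\
\frac{m+1}e\Big(1-\frac1q\Big)+\Big(1-\frac1e\Big).
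$$
In either case, then, the stabilizer of these flags has codimension $nd/2$,
by~(\ref{flagcodim}). This is also the codimension of $\cH[1/\pi]$, so $\cH$ is
tame. Proposition~\ref{prop:transfer} gives the tame lift. For a $p$-group take
$\nu=0$.
\end{proof}

\begin{example}\label{ex:translations}
Let $G=\FF_q$ act on the projective line by translations. At infinity the action
is $t\mapsto t/(1+ct)$, which has one jump, at $m=1$. Unless $q=p$ or $q=4$, the
group $G$ does not embed in ${\rm PGL}_2$ in characteristic zero, so the action
does not lift. Its skew group algebra lifts to a hereditary order with two
complete flags.

There is a graded version, in the setting of~\cite{SW1}. Let $G$ act on $k[v,w]$
by the transvections $w\mapsto w+cv$. The invariants are generated by $v$ and
$w^q-v^{q-1}w$. Let the second invariant act on $k[v,x]$ as $x^q$, and send $w^j$
to $x^j$ for $j<q$. Under the resulting isomorphism of modules, the transvections
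become $\sum_jc^jv^j\partial^{(j)}$, and $w$ becomes
$x+v^{q-1}x\,\partial^{(q-1)}$. Comparing Hilbert series, we find
$$
k[v,w]\# G\ \cong\ \bigoplus_{j<q}k[v,x]\,v^j\partial^{(j)} .
$$
Replacing $\partial^{(j)}$ by $\partial_\zeta^{(j)}$ lifts this graded algebra to
$W[\zeta]$.
\end{example}

\begin{remark}\label{rem:nottame}
Some condition on $e$ is needed in Theorem~\ref{thm:tame}. The dual of $S\# G$
under the trace form is $t^{-d}(S\# G)$, a cyclic module. By Nakayama's lemma the
dual of any deformation is cyclic as well. The dual of the stabilizer of a flag
is locally isomorphic to its radical, which is cyclic only when the successive
quotients of the flag have equal dimensions. So every flag in a tame deformation
has an index, and $d/n$ is a sum of numbers $1-1/\ell$. No such sum lies strictly
between $1$ and $7/6$. But for the affine group of $\FF_q$ acting at infinity,
$d/n=1+(q-2)/(q^2-q)$. For $q\geq7$, its skew group algebra therefore lifts but
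has no tame deformation.
\end{remark}

\section{Cyclic groups and maximal orders}\label{sec:cyclic}

Now let $G$ be a nontrivial cyclic group with generator $\sigma$, and allow any
number of jumps. By the Hasse-Arf theorem, $G^v=G^a$ for every integer $a$ and
all real $v$ with $a-1<v\leq a$. Let $u$ be the largest integer for which
$G^u\neq1$. The formula for the different in the upper numbering reads
\begin{equation}\label{upper}
d=n\sum_{a=0}^u\Big(1-\frac1{|G^a|}\Big).
\end{equation}
We show that each summand is realized by an orbifold point.

\begin{thm}\label{thm:cyclic}
Let $G$ be cyclic. Then $S\# G$ has a tame deformation over $k[[\ep]]$ and a tame
lift over a finite extension of $W$, each with $u+1$ flags, of indices
$|G^0|,|G^1|,\ldots,|G^u|$.
\end{thm}

We will leave the action alone and deform the relation $\sigma^n=1$. We first
replace it by $\sigma^n=w$ for an indeterminate $w$. This makes the skew group
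algebra the unique maximal order in a division algebra, so that it can be
recognized by its discriminant.

Let $F=k(w)$, let $\cO_0=F[[\ep]]$, and let $E=F((\ep))$, with valuation $v$. The
extension $\cO_0[[z]]\subset\cO_0[[t]]$ has group $G$ and is \'etale away from
$z=0$. We regard $z$ as a function on the open unit disc $v(t)>0$ over an
algebraic closure of $E$. The group $G$ acts on this disc by isometries, the
fibers of $z$ are its orbits, and
\begin{equation}\label{displacement}
v(g\theta-\theta)=i_G(g)\,v(\theta)
\end{equation}
for every point $\theta$. For $0\leq a\leq u$, put $t_a=\ep^{2^a}$ and
$z_a=z(t_a)$, so that $v(z_a)=n\,v(t_a)$. Define
$$
Q_0=\prod_{a=0}^u(z-z_a),\qquad Q_1=Q_0+(w-1)z^{u+1},\qquad b=Q_1/Q_0 .
$$
The polynomials $Q_0$ and $Q_1$ have the same Newton polygon, and its slopes are
distinct. So $Q_1$ has simple roots $c_0,\ldots,c_u$ in $\cO_0$, with
$v(c_a)=v(z_a)$. None is a root of $Q_0$.

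\begin{lemma}\label{lem:decomposition}
The decomposition group of the prime $(z-c_a)$ of $\cO_0[[z]]$ has order
$\ell_a\leq|G^a|$.
\end{lemma}

\begin{proof}
Normalize $v$ so that $v(t_a)=1$. Taking valuations in the equation
$Q_0(c_a)=(1-w)c_a^{u+1}$ gives
$$
v(c_a-z_a)=(a+1)\,v(z_a)-\sum_{i<a}v(z_i)>an .
$$
Among the points $\theta$ with $z(\theta)=c_a$, choose one for which
$\rho=v(\theta-t_a)$ is largest. Note that $v(\theta)=1$. By maximality
and~(\ref{displacement}), we have $v(\theta-gt_a)=\min(\rho,i_G(g))$ for all $g$.
By Weierstrass preparation, $z(t)-z_a$ is a unit times $\prod_g(t-gt_a)$. Hence
$$
v(c_a-z_a)=\sum_{g\in G}\min(\rho,i_G(g))=n\big(\varphi(\rho-1)+1\big),
$$
where $\varphi$ is the Herbrand function~\cite[Ch.~IV, \S3]{Serre}. Therefore
$\varphi(\rho-1)>a-1$.

Any conjugate of $\theta$ over $E$ has the form $g\theta$ and is at the same
distance from $t_a$. So $v(g\theta-\theta)\geq\rho$, and
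by~(\ref{displacement}) the element $g$ lies in
$G_{\rho-1}=G^{\varphi(\rho-1)}\subset G^a$. As $\theta$ is separable over $E$,
we conclude that $\ell_a=[E(\theta):E]\leq|G^a|$.
\end{proof}

We will use the following facts (see~\cite{AG} and~\cite{Reiner}). Over a normal
noetherian domain, every order in a central simple algebra is contained in a
maximal order. A maximal order is reflexive, and it remains maximal on localizing
and completing at a prime of height one. Over a discrete valuation ring, all
maximal orders are conjugate.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $\mathcal L$ be the field of fractions of $\cO_0[[t]]$, and form the cyclic
algebra
$$
\mathcal B=\bigoplus_{j=0}^{n-1}\mathcal L\,g^j,\qquad
gf={}^\sigma\! f\,g,\qquad g^n=b .
$$
Let $\cH_0$ be a maximal $\cO_0[[z]]$-order in $\mathcal B$. It is reflexive over
a regular local ring of dimension two, so it is free. We examine it at each prime
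of height one.

At a prime not dividing $zQ_0Q_1$, the extension is \'etale and $b$ is a unit.
The evident crossed product order is then Azumaya, and hence so is $\cH_0$. This
applies in particular at $(\ep)$. The prime $(z-z_a)$ splits completely in
$\mathcal L$, so $\mathcal B$ splits over the completion and $\cH_0$ is Azumaya
there too. At $(z)$, the completed extension is $E[[z]]\subset E[[t]]$. It is
totally ramified with $G^{u+1}=1$, so every unit congruent to $1$ modulo
$z^{u+1}$ is a norm~\cite[Ch.~V, \S6]{Serre}. The element $b$ is such a unit.
Again $\mathcal B$ splits over the completion and $\cH_0$ is Azumaya.

At $(z-c_a)$, the element $b$ is a uniformizer and the completed extension is
unramified, with residue extension $E_a/E$ cyclic of degree $\ell_a$. The
completion of $\cH_0$ is therefore isomorphic to the ring of matrices of size
$n/\ell_a$ over the crossed product order
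$$
\bigoplus_{j<\ell_a}E_a[[b]]\,\varpi^j,\qquad\varpi^{\ell_a}=b .
$$
On extending scalars from $E$ to a field containing $E_a$, it becomes the
stabilizer of a flag of index $\ell_a$. Thus the discriminant of $\cH_0$ is a
unit times
\begin{equation}\label{disc}
\prod_{a=0}^u(z-c_a)^{n^2(1-1/\ell_a)} .
\end{equation}

We next identify the special fiber. Since $\cH_0$ is free, is Azumaya at $(\ep)$,
and $b$ reduces to $w$, the ring $\cH_0/\ep\cH_0$ is an $F[[z]]$-order in
$$
\Delta=\bigoplus_{j<n}F((t))\,g^j,\qquad g^n=w .
$$
Let $\Lambda=\bigoplus_jF[[t]]\,g^j$. The element $t$ is normal in $\Lambda$, and
$\Lambda/t\Lambda=F[g]/(g^n-w)$ is a field. So every nonzero element of $\Delta$
is a unit of $\Lambda$ times a power of $t$. It follows that $\Delta$ is a
division algebra with valuation ring $\Lambda$, and that every order in $\Delta$
is contained in $\Lambda$. On adjoining an $n$-th root of $w$ to $F$, the ring
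$\Lambda$ becomes the skew group algebra. Its discriminant therefore vanishes to
order $nd$. By~(\ref{disc}), Lemma~\ref{lem:decomposition}, and~(\ref{upper}),
the discriminant of the suborder $\cH_0/\ep\cH_0$ vanishes to order at most $nd$.
This forces
$$
\cH_0/\ep\cH_0=\Lambda\qquad\text{and}\qquad\ell_a=|G^a|\ \text{ for all $a$.}
$$

It remains to split $\mathcal B$. Let $\cO$ be the valuation ring of a finite
extension of $E$ containing all the fields $E_a$ and an $n$-th root of $w$. Let
$\pi$ be a uniformizer and $k'$ the residue field, and put
$\cH=\cO\otimes_{\cO_0}\cH_0$. Then $\cH/\pi\cH\cong k'[[t]]\# G$. Choose a
maximal $\cO[[z]]$-order $\Gamma$ containing $\cH$. At each prime of height one,
either $\cH$ is Azumaya or its completion is an order in a matrix algebra. So
$\Gamma$ is free with unit discriminant, that is, Azumaya, and it agrees with
$\cH$ at every prime of height one other than the $(z-c_a)$.

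In particular $\Gamma/\pi\Gamma$ is a maximal order containing $k'[[t]]\# G$. It
is thus the endomorphism ring of a lattice in $k'((t))$ that is stable under
$k'[[t]]$, namely of some $t^jk'[[t]]$. Conjugation by $t^j$ is an automorphism
of $k'[[t]]\# G$, so we may assume $j=0$. Lifting matrix units gives
$\Gamma=\End(\cE)$ with $\cE/\pi\cE\cong k'[[t]]$. By Lemma~\ref{lem:basis},
$\cH$ is a deformation of $k'[[t]]\# G$. It is tame, with a flag of index $|G^a|$
at $c_a$, by the local description above. Now apply
Proposition~\ref{prop:transfer}.
\end{proof}

The existence of some lift of $S\# G$ for cyclic $G$ also follows from the Oort
conjecture~\cite{OW,Pop}. The proof above does not use that theorem, and does not
imply it, because our lifts need not be skew group algebras.

\section{Skew group algebras of curves}\label{sec:curves}

Let $G$ be a finite group of automorphisms of a smooth connected projective curve
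$X$ over $k$, with quotient map $f:X\rightarrow Y$. The skew group algebra
$$
\cA=(f_*\cO_X)\# G
$$
is a locally free sheaf of algebras on $Y$. Its coherent modules are the
$G$-equivariant coherent sheaves on $X$. A {\bf deformation} of $\cA$ over $\cO$
consists of a smooth projective curve over $\cO$ and a locally free sheaf of
algebras on it, with special fiber $(Y,\cA)$.

\begin{thm}\label{thm:global}
Suppose each inertia group of $G$ on $X$ is cyclic or has one jump.
\begin{enumerate}
\item The algebra $\cA$ has a deformation over a finite extension of $W$.
\item If each inertia group of order divisible by $p$ has one jump, then $\cA$
has a deformation over $W[\zeta]$, where $\zeta$ is a root of unity whose order
is that of a Sylow $p$-subgroup of $G$.
\item If each noncyclic inertia group is a $p$-group, or more generally satisfies
the hypothesis of Theorem~\ref{thm:tame}, then $\cA$ has deformations over
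$k[[\ep]]$ and over a finite extension of $W$ whose generic fibers are hereditary
orders.
\end{enumerate}
\end{thm}

\begin{proof}
The sheaf $\cA$ is contained in $\mathcal End(f_*\cO_X)$, with equality away from
the branch points. Let $y$ be a branch point. Let $S$ be the completed local ring
at a point over $y$, and let $I$ be its inertia group. A choice of coset
representatives identifies the completed stalk of $f_*\cO_X$ at $y$ with
$S^{\oplus[G:I]}$, and that of $\cA$ with $M_{[G:I]}(S\# I)$.

For each $y$, choose a deformation $\cH_y\subset\End(\cE_y)$ of $S\# I$, all over
one ring $\cO$. For (1), use Theorems~\ref{thm:lift} and~\ref{thm:cyclic} and
enlarge $\cO$. For (2), use Theorem~\ref{thm:lift}, noting that an action of
order prime to $p$ is linearizable and so lifts to $W$. For (3), choose the
$\cH_y$ tame, using Theorems~\ref{thm:tame} and~\ref{thm:cyclic}.

The obstructions to lifting a smooth curve, and a vector bundle on it, lie in
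second cohomology groups of coherent sheaves, which vanish. By Grothendieck's
existence theorem, there are a smooth projective curve $\widetilde Y$ over $\cO$
and a vector bundle $\mathcal F$ on it that reduce to $Y$ and $f_*\cO_X$. Lifting
a local parameter and a basis identifies the completed local ring of
$\widetilde Y$ at $y$ with $\cO[[z]]$, and the completed stalk of $\mathcal F$
with $\cE_y^{\oplus[G:I]}$. The module
$$
C_y=M_{[G:I]}\big(\End(\cE_y)/\cH_y\big)
$$
is finite and free over $\cO$. It is therefore supported on a closed subscheme of
$\widetilde Y$ finite over $\cO$, and it defines a coherent quotient of
$\mathcal End(\mathcal F)$. Let $\widetilde\cA$ be the kernel of the surjection
$$
\mathcal End(\mathcal F)\longrightarrow\bigoplus_yC_y .
$$
It is a sheaf of algebras. Since the $C_y$ are flat over $\cO$, its special fiber
is $\cA$, and so it is locally free. If the $\cH_y$ are tame, its generic fiber
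is the stabilizer of finitely many flags in fibers of a vector bundle, which is
hereditary.
\end{proof}

\begin{cor}\label{cor:ordinary}
Suppose that $X$ is an ordinary curve of genus at least two, or that $p^2$ does
not divide $|G|$. Then $(f_*\cO_X)\# G$ lifts to $W[\zeta]$.
\end{cor}

\begin{proof}
On an ordinary curve, the second ramification group of every point is
trivial~\cite{Nakajima}. So every inertia group of order divisible by $p$ has one
jump, at $m=1$. If $p^2$ does not divide $|G|$, every such inertia group has
$|G_1|=p$, and again has one jump. Apply Theorem~\ref{thm:global}(2).
\end{proof}

\begin{example}
For $p\geq5$, Roquette's curve $y^2=x^p-x$ has genus $g=(p-1)/2$, and its
automorphism group $G$ has order $2p(p^2-1)$ (see~\cite{Roquette}). This exceeds
$84(g-1)$, so no curve of genus $g$ in characteristic zero admits an action of
$G$. By Corollary~\ref{cor:ordinary}, the skew group algebra nevertheless lifts
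to the ring obtained from $W$ by adjoining a $p$-th root of unity.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} M.\ Auslander and O.\ Goldman, {\em Maximal orders}, Trans.\ Amer.\
Math.\ Soc.\ 97 (1960), 1--24.

\bibitem{Bertin} J.\ Bertin, {\em Obstructions locales au rel\`evement de
rev\^etements galoisiens de courbes lisses}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I
Math.\ 326 (1998), 55--58.

\bibitem{BCE} N.\ P.\ Byott, L.\ N.\ Childs, and G.\ G.\ Elder, {\em Scaffolds
and generalized integral Galois module structure}, Ann.\ Inst.\ Fourier 68
(2018), 965--1010.

\bibitem{CI} D.\ Chan and C.\ Ingalls, {\em Non-commutative coordinate rings and
stacks}, Proc.\ London Math.\ Soc.\ 88 (2004), 63--88.

\bibitem{CGH} T.\ Chinburg, R.\ Guralnick, and D.\ Harbater, {\em The local
lifting problem for actions of finite groups on curves}, Ann.\ Sci.\ \'Ec.\
Norm.\ Sup\'er.\ 44 (2011), 537--605.

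\bibitem{GM} B.\ Green and M.\ Matignon, {\em Liftings of Galois covers of smooth
curves}, Compositio Math.\ 113 (1998), 237--272.

\bibitem{KS} N.\ Krawzik and A.\ V.\ Shepler, {\em Drinfeld Hecke algebras for
symmetric groups in positive characteristic}, arXiv:2012.00754.

\bibitem{Lusztig89} G.\ Lusztig, {\em Affine Hecke algebras and their graded
version}, J.\ Amer.\ Math.\ Soc.\ 2 (1989), 599--635.

\bibitem{Lusztig90} G.\ Lusztig, {\em Finite dimensional Hopf algebras arising
from quantized universal enveloping algebras}, J.\ Amer.\ Math.\ Soc.\ 3 (1990),
257--296.

\bibitem{Nakajima} S.\ Nakajima, {\em $p$-ranks and automorphism groups of
algebraic curves}, Trans.\ Amer.\ Math.\ Soc.\ 303 (1987), 595--607.

\bibitem{OW} A.\ Obus and S.\ Wewers, {\em Cyclic extensions and the local
lifting problem}, Ann.\ of Math.\ 180 (2014), 233--284.

\bibitem{Pop} F.\ Pop, {\em The Oort conjecture on lifting covers of curves},
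Ann.\ of Math.\ 180 (2014), 285--322.

\bibitem{Ree} R.\ Ree, {\em On generalized Witt algebras}, Trans.\ Amer.\ Math.\
Soc.\ 83 (1956), 510--546.

\bibitem{Reiner} I.\ Reiner, {\em Maximal Orders}, Academic Press, 1975.

\bibitem{Roquette} P.\ Roquette, {\em Absch\"atzung der Automorphismenanzahl von
Funktionenk\"orpern bei Primzahlcharakteristik}, Math.\ Z.\ 117 (1970), 157--163.

\bibitem{Serre} J.-P.\ Serre, {\em Local Fields}, Graduate Texts in Mathematics
67, Springer, 1979.

\bibitem{SW1} A.\ V.\ Shepler and S.\ Witherspoon, {\em PBW deformations of skew
group algebras in positive characteristic}, arXiv:1312.3616.

\bibitem{SW2} A.\ V.\ Shepler and S.\ Witherspoon, {\em Deforming group actions
on Koszul algebras}, arXiv:1606.07135.

\bibitem{SW3} A.\ V.\ Shepler and S.\ Witherspoon, {\em Deformation theory and
Hopf actions on Koszul algebras}, arXiv:2504.14397.

\end{thebibliography}

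\end{document}
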